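\documentclass[a4paper,reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=25mm]{geometry}
\numberwithin{equation}{section}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\kk}{\Bbbk}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\DeclareMathOperator{\Hilb}{Hilb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{q}[thm]{Question}

\begin{document}

\title{On the number of $h$-polynomials of cyclotomic standard graded algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A standard graded algebra is \textit{cyclotomic} when its $h$-polynomial is a product of cyclotomic polynomials. Higashitani and Ueyama proved that such an $h$-polynomial of multiplicity $n$ can fail to be of complete intersection type exactly when $n$ is composite and $n\ge 8$. We determine how many of these polynomials there are: as $n\to\infty$ through the composite integers, their number is
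\[\exp\bigl(n^{(\log 2+o(1))/\log\log n}\bigr),\]
regardless of how $n$ factors. The largest number of irreducible factors of such a polynomial is $n^{(\log 2+o(1))/\log\log n}$. We also give a necessary and sufficient condition, not involving the Krull dimension, for a polynomial to be an $h$-polynomial.
\end{abstract}

\maketitle

\section{Introduction}
We work over an arbitrary field $\kk$. By a \emph{standard graded} $\kk$-algebra we mean the quotient of a polynomial ring in finitely many variables of degree one by a proper homogeneous ideal.

\subsection{Background}
The Hilbert series of a standard graded $\kk$-algebra $R$ equals $h_R(t)/(1-t)^{\dim R}$, where $h_R(t)\in\ZZ[t]$ is the \emph{$h$-polynomial} and $h_R(1)>0$ is the multiplicity. We say that a polynomial \emph{is an $h$-polynomial} if it equals $h_R(t)$ for some $R$. Macaulay's theorem describes the $h$-polynomials in each fixed dimension, but it is hard to apply when the dimension is left free.

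The simplest $h$-polynomials come from complete intersections. They are the products of the polynomials $\Psi_m(t)=1+t+\cdots+t^{m-1}$, and following \cite{HU} we call them \emph{of type CI}.

\subsection{Cyclotomic algebras and their multiplicities}
The roots of a polynomial of type CI are roots of unity. This suggests a wider class of algebras.

\begin{dfn}[\cite{BD,HU}]
A standard graded $\kk$-algebra $R$ is \emph{cyclotomic} if $h_R(t)$ is a product of cyclotomic polynomials $\Phi_m(t)$, or equivalently, has no roots off the unit circle.
\end{dfn}

Let $\cH(n)$ be the set of $h$-polynomials of cyclotomic algebras of multiplicity $n$.

Borz\`i and D'Al\`i \cite{BD} showed that a cyclotomic algebra is a complete intersection if it is Koszul or has irreducible $h$-polynomial. Higashitani and Ueyama asked which polynomials besides those of type CI lie in the sets $\cH(n)$ \cite[Question~1.2]{HU}. They proved that $\cH(n)$ contains such a polynomial if and only if $n$ is composite and $n\ge8$ \cite[Theorem~1.3]{HU}, and that $\cH(p)=\{\Psi_p\}$ for a prime $p$. Higashitani and Yanagida \cite{HY} then solved the analogous existence problem for Cohen--Macaulay algebras when $8\mid n$.

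These results decide whether an example exists, and leave the following open.

\begin{q}\label{q}
How many polynomials in $\cH(n)$ are not of type CI, and how many irreducible factors can they have?
\end{q}

Members of $\cH(n)$ have degree less than $n$ by \cite[Proposition~3.2]{HU}. With the enumeration of products of cyclotomic polynomials by Boyd and Montgomery \cite{BM}, this gives $|\cH(n)|\le\exp(O(\sqrt n))$.

\subsection{Main Results}
We answer Question~\ref{q} with matching bounds. For $C\in\RR$ put
\[\Theta_C(n)=\exp\left(\frac{\log2\cdot\log n}{\log\log n}+\frac{C\log n}{(\log\log n)^2}\right).\]

\begin{thm}[Main Result]\label{thm:main}
There is an absolute constant $C>0$ such that the following hold for all sufficiently large $n$.

\noindent
{\em (1)} We have $|\cH(n)|\le\exp(\Theta_C(n))$. Each member of $\cH(n)$ has at most $\Theta_C(n)$ irreducible factors, counted with multiplicity.

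\noindent
{\em (2)} If $n$ is composite, then $\cH(n)$ contains at least $\exp(\Theta_{-C}(n))$ polynomials that are not of type CI and have at least $\Theta_{-C}(n)$ distinct irreducible factors.
\end{thm}

The quantity $n^{(\log 2+o(1))/\log\log n}$ is the maximal order of the divisor function. Here it appears for \emph{every} large composite $n$. This includes $n=2p$ with $p$ prime, where only two polynomials are of type CI.

We also return to \cite[Question~1.2]{HU} itself. Theorem~\ref{thm:criterion} characterizes all $h$-polynomials by a differential inequality on $(0,1)$ and a condition at each endpoint. The Krull dimension does not enter it.

The results have the following limits. We do not determine the second-order term in $\Theta_C$, and the threshold for $n$ is not explicit. The algebras in (2) need not be Cohen--Macaulay. We do not claim that Theorem~\ref{thm:criterion} yields a decision algorithm.

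\subsection{Structure of the paper}
Section~\ref{sec:pre} collects notation and an asymptotic form of Macaulay's bound. Section~\ref{sec:upper} derives Theorem~\ref{thm:main}~(1) from a one-parameter extension of the degree bound of \cite{HU}. Section~\ref{sec:lower} proves part~(2). There we show that all integer polynomials of moderate degree that are close on $[0,1]$ to one explicit polynomial are $h$-polynomials, and we find many products of cyclotomic polynomials among them. Section~\ref{sec:criterion} contains the criterion, and does not depend on Sections~\ref{sec:upper} and~\ref{sec:lower}.

\section{Preliminaries}\label{sec:pre}
We write $[N]=\{1,\dots,N\}$, $x_+=\max(x,0)$ and $\|f\|=\max_{0\le t\le1}|f(t)|$.

\subsection{Down-sets and Stanley--Reisner rings}
A \emph{down-set} on $[N]$ is a family $\Delta\subset2^{[N]}$, possibly empty, that is closed under taking subsets. Put
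\[K_\Delta(t)=\sum_{F\in\Delta}t^{|F|}(1-t)^{N-|F|},\]
and let $\cD$ be the set of all such polynomials, for all $N$. Taking a cone enlarges the ground set without changing $K_\Delta$.

If $\Delta\neq\varnothing$, then $K_\Delta/(1-t)^N$ is the Hilbert series of the Stanley--Reisner ring of $\Delta$. Conversely, passing to an initial ideal and polarizing shows that $(1-t)^N\Hilb(\kk[x_1,\dots,x_N]/I)\in\cD$ for every homogeneous ideal $I$. In particular, every $h$-polynomial has the form
\begin{equation}\label{eq:hcomplex}
h(t)=\sum_{F\in\Delta}t^{|F|}(1-t)^{D-|F|},\qquad D=\max_{F\in\Delta}|F|.
\end{equation}

\subsection{Cyclotomic polynomials}
Let $m\ge2$. Then $\Phi_m(t)=\prod_{i\mid m}(1-t^i)^{\mu(m/i)}$. This polynomial is positive on $[0,1]$, and $\Phi_m(1)=1$ unless $m$ is a prime power. If $\gcd(b,6)=1$, then
\begin{equation}\label{eq:phi6}
\Phi_6(t^b)=\prod_{m\mid b}\Phi_{6m}(t).
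\end{equation}
For real $\sigma>0$, the \emph{Jordan totient} is
\[J_\sigma(m)=\sum_{i\mid m}\mu(m/i)\,i^\sigma=m^\sigma\prod_{p\mid m}(1-p^{-\sigma}).\]
In particular $J_1(m)=\deg\Phi_m\ge\sqrt{m/2}$.

\subsection{Macaulay's theorem}
Write a positive integer $x$ as $\binom{a_k}{k}+\cdots+\binom{a_j}{j}$ with $a_k>\cdots>a_j\ge j\ge1$. Put $x^{\langle k\rangle}=\binom{a_k+1}{k+1}+\cdots+\binom{a_j+1}{j+1}$ and $0^{\langle k\rangle}=0$. This is increasing in $x$.

\begin{thm}[{Macaulay, \cite[Theorem~4.2.10]{BH}}]
A function $H:\ZZ_{\ge0}\to\ZZ_{\ge0}$ with $H(0)=1$ is the Hilbert function of a standard graded $\kk$-algebra exactly when, for all $k\ge1$,
\begin{equation}\label{eq:mac}
H(k+1)\le H(k)^{\langle k\rangle}.
\end{equation}
\end{thm}

A finite sum of Hilbert functions satisfies \eqref{eq:mac}, since in positive degrees it is the Hilbert function of the fibre product over $\kk$.

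For $d\ge2$, let $\chi_d$ be the function of period $1$ with
\[\chi_d(w)=d\bigl((1-w)^{1-1/d}-(1-w)\bigr)\qquad(0\le w\le1).\]
It is continuous, concave on $[0,1]$, and zero at the integers. Hence $\chi_d(w_1+w_2)\le\chi_d(w_1)+\chi_d(w_2)$. Indeed, for $w_1,w_2\in[0,1]$ use the concavity of $\chi_d(w)$ if $w_1+w_2\le1$, and that of $\chi_d(1-w)$ otherwise.

For $w\ge0$ we also have
\begin{equation}\label{eq:chi}
\chi_d(w)\le w,\qquad \chi_4(w)\le\frac{27}{64},\qquad \chi_4(w)\le\frac{w}{1+3w/8}.
\end{equation}
It suffices to check these on $[0,1]$, where the binomial series gives $\chi_d(w)\le w$ and $\chi_4(w)\le w-3w^2/8$, and the maximum of $\chi_4$ is at $1-w=(3/4)^4$.

\begin{lem}\label{lem:mac}
Fix $d\ge2$. If $x=wk^d/d!$ is a non-negative integer, then
\[x^{\langle k\rangle}-x\ge\frac{k^{d-1}}{d!}\bigl(dw-\chi_d(w)-o(1)\bigr)\]
as $k\to\infty$, uniformly for bounded $w$.
\end{lem}
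\begin{proof}
Add the Hilbert functions of $j$ polynomial rings and of one hypersurface of degree $\nu$, all in $d+1$ variables. Here $0\le\nu\le k$, and the hypersurface is omitted if $\nu=0$. In degrees $m\ge k$ the sum is
\[H_0(m)=(j+1)\binom{m+d}{d}-\binom{m-\nu+d}{d}.\]
Choose $j,\nu$ so that $H_0(k)\le x$ is as large as possible. Then $w=j+1-(1-\nu/k)^d+O(1/k)$. Adding $x-H_0(k)$ polynomial rings in one variable and applying \eqref{eq:mac}, we get
\[x^{\langle k\rangle}-x\ge H_0(k+1)-H_0(k)=\frac{k^{d-1}}{(d-1)!}\bigl(j+1-(1-\nu/k)^{d-1}+O(1/k)\bigr).\]
This is the claim, by the uniform continuity of $\chi_d$.
\end{proof}

\section{Proof of Theorem~\ref{thm:main} (1)}\label{sec:upper}
We start by comparing an algebra with a hypersurface. A degreewise version of this comparison is due to Sombra \cite{So}; the form we need has a short direct proof.

\begin{lem}\label{lem:psi}
If $h$ is an $h$-polynomial with $h(1)=n$, then $h(t)\ge\Psi_n(t)$ for $0\le t\le1$.
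\end{lem}
\begin{proof}
In \eqref{eq:hcomplex} there are exactly $n$ sets $F_1,\dots,F_n\in\Delta$ of size $D$. Form $T_j$ by choosing an element of $F_j\setminus F_i$ for each $i<j$. The intervals $\{F:T_j\subset F\subset F_j\}$ are pairwise disjoint, and the $j$-th contributes $t^{|T_j|}\ge t^{j-1}$ to \eqref{eq:hcomplex}.
\end{proof}

The case $\sigma=1$ of the next proposition is the degree bound of \cite{HU}. Jordan totients of integer order are a familiar tool for products of cyclotomic polynomials \cite{HM}, but we need orders close to $0$.

\begin{prop}\label{prop:jordan}
If $h=\Phi_{m_1}\cdots\Phi_{m_r}\in\cH(n)$, then
\[J_\sigma(m_1)+\cdots+J_\sigma(m_r)\le n^\sigma-1\qquad\text{for all }0<\sigma\le1.\]
\end{prop}
\begin{proof}
Write $h/\Psi_n=\prod_i(1-t^i)^{e_i}$, a finite product. Then $\sum_ie_ii^\sigma=\sum_jJ_\sigma(m_j)-(n^\sigma-1)$. Since $h/\Psi_n$ takes the value $1$ at $t=1$, we have $\sum e_i=0$ and $\sum e_i\log i=0$.

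Put $\ell(x)=\log\bigl(x/(1-e^{-x})\bigr)$ for $x>0$. By Lemma~\ref{lem:psi},
\[\sum_ie_i\,\ell(ix)=-\log\frac{h(e^{-x})}{\Psi_n(e^{-x})}\le0.\]
The function $\ell$ is positive, is $O(x)$ at $0$, and is $O(\log x)$ at $\infty$. So $c_\sigma=\int_0^\infty\ell(x)x^{-1-\sigma}dx$ is finite and positive for $0<\sigma<1$. Integrating the inequality against $x^{-1-\sigma}$ gives $c_\sigma\sum e_ii^\sigma\le0$. The case $\sigma=1$ follows by continuity.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main} (1)]
Put $y=\log n$ and $\sigma=\log2/\log y$. For a prime $p$ we have $p^\sigma=2^u$ with $u=\log p/\log y$. If $p>y$, then $p^\sigma-1>1$. If $p\le y$, then $2^u-1\ge u^2$, because the difference is concave on $[0,1]$ and vanishes at both ends. Hence, for every $m$,
\[-\log J_\sigma(m)\le2\sum_{p\le y}\log\frac{\log y}{\log p}=2\int_2^y\frac{\pi(x)}{x\log x}\,dx=O\Bigl(\frac{y}{\log^2y}\Bigr)\]
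by Chebyshev's bound. Proposition~\ref{prop:jordan} now gives $r\le n^\sigma\exp(O(y/\log^2y))\le\Theta_C(n)$.

The case $\sigma=1$ gives $2\le m_j\le2n^2$. Thus $|\cH(n)|\le(2n^2)^{\Theta_C(n)}$, and it remains to enlarge $C$.
\end{proof}

\section{Proof of Theorem~\ref{thm:main} (2)}\label{sec:lower}
The proof rests on two propositions. The first says that dividing an $h$-polynomial by $\Phi_6^2$ leaves room for arbitrary small perturbations.

\begin{prop}\label{prop:perturb}
The following holds for all sufficiently large $n$. Let $A$ be a standard graded $\kk$-algebra with $\dim_\kk A_1\le7$, $\deg h_A\le n$ and $\|h_A\|\le n$. Then every $h\in\ZZ[t]$ with
\[\deg h\le2n\quad\text{and}\quad\|h-h_A/\Phi_6^2\|\le\exp(-\log^3n)\]
is an $h$-polynomial.
\end{prop}

The second supplies the algebra $A$. It is modelled on the polynomials $\Psi_p\Psi_q\Phi_6(t^{(p-1)(q-1)/2})$ of \cite{HU}. We need the last factor twice, and we need the freedom to give its exponent many divisors.

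\begin{prop}\label{prop:base}
Let $n=aq$ run through an infinite set of composite integers, where $a$ is the least prime factor of $n$. Assume that $a$ is constant or tends to infinity. Then there is $\kappa>4$ such that, for any integers $b=b(n)$ with $n/b\to\kappa$ and all large $n$,
\[B(t)=\Psi_a(t)\Psi_q(t)\Phi_6(t^b)^2\]
has degree less than $n$ and is the $h$-polynomial of an algebra $A$ with $\dim_\kk A_1\le7$.
\end{prop}

\subsection{Proof of Proposition~\ref{prop:perturb}}
Put $\tau=t(1-t)$, so that $\Phi_6^{-2}=\sum_{l\ge0}(l+1)\tau^l$. Let $\Sigma_m$ be the set of polynomials $Q$ such that $Q+m(1-t)$ is a sum of $m$ elements of $\cD$. Clearly $\Sigma_{m+m'}=\Sigma_m+\Sigma_{m'}$. Also $\Sigma_m\subset\Sigma_{m+1}$, because $1-t\in\cD$.

The last step of the next proof borrows the idea of Wegener's monotone address function \cite{W}.

\begin{lem}\label{lem:seven}
Let $D\ge2$ and $j=\lceil4\log_2D\rceil$. If $P\in\ZZ[t]$, $\deg P\le D$ and $\|P\|\le1/2$, then $\tau^{3j}P\in\Sigma_7$.
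\end{lem}
\begin{proof}
Put $N=D^4$. The Bernstein operator $\mathcal Bf=\sum_kf(k/N)\binom Nkt^k(1-t)^{N-k}$ preserves the space of real polynomials of degree at most $D$. On this space we have Markov's inequality $\|f'\|\le2D^2\|f\|$, and so
\[\|\mathcal Bf-f\|\le\|f''\|/(8N)\le\|f\|/2.\]
Hence $P=\mathcal Bf$ for some $f$ with $\|f\|\le2\|P\|\le1$. The integers $P(0)$ and $P(1)$ vanish, and the $t^k(1-t)^{N-k}$ form a $\ZZ$-basis of the integer polynomials of degree at most $N$. Therefore
\[P=\sum_{k=1}^{N-1}c_kt^k(1-t)^{N-k},\qquad c_k\in\ZZ,\quad|c_k|\le\binom Nk.\]

Let $\Gamma_{N,k}=\{F\subset[N]:|F|<k\}$. For every $N$,
\begin{equation}\label{eq:threshold}
\sum_{k=1}^NK_{\Gamma_{N,k}}=\sum_{F\subset[N]}(N-|F|)\,t^{|F|}(1-t)^{N-|F|}=N(1-t).
\end{equation}
Take two copies of the list $\Gamma_{N,1},\dots,\Gamma_{N,N}$. If $c_k>0$, add $c_k$ sets of size $k$ to $\Gamma_{N,k}$ in the first copy. If $c_k<0$, delete $|c_k|$ sets of size $k$ from $\Gamma_{N,k+1}$ in the second. All $2N$ families remain down-sets, so $P\in\Sigma_{2N}\subset\Sigma_{7\cdot2^j}$.

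Finally, take $20$ down-sets $\Delta_X$, indexed by the $3$-subsets $X$ of $[6]$, on a common ground set $Y$ disjoint from $[6]$. The family
\[\{X\cup F:X\subset[6],\ |X|\le2,\ F\subset Y\}\cup\{X\cup F:X\subset[6],\ |X|=3,\ F\in\Delta_X\}\]
is a down-set with polynomial $K_{\Gamma_{6,3}}+\tau^3\sum_XK_{\Delta_X}$. On the other hand, $K_{\Gamma_{7,4}}=K_{\Gamma_{6,3}}+20\tau^3(1-t)$. Substituting this family for $\Gamma_{7,4}$ in \eqref{eq:threshold} with $N=7$ shows that $\tau^3\Sigma_{20}\subset\Sigma_7$. Hence $\tau^3\Sigma_{14r}\subset\Sigma_{7r}$ for all $r\ge1$. Applying this $j$ times completes the proof.
\end{proof}

\begin{lem}\label{lem:ring}
Let $A$ be a standard graded $\kk$-algebra of dimension $d$ with $\dim_\kk A_1\le7$. For $n\ge112$ and $Q\in\Sigma_7$, the following is an $h$-polynomial:
\begin{equation}\label{eq:ring}
h_A\sum_{l=0}^n(l+1)\tau^l+t^{112}(1-t)^{110+d}Q.
\end{equation}
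\end{lem}
\begin{proof}
Put $S=\Hilb(A)$. Let $\cK$ be the set of series $(1-t)^N\Hilb(A[y_1,\dots,y_N]/\mathfrak a)$, where $N\ge0$ and $\mathfrak a$ is a homogeneous ideal, possibly the unit ideal. Taking ideals that contain $A_1$ shows that $\cD\subset\cK$.

Let $a_1,\dots,a_7$ span $A_1$, and put $\mathfrak b_i=(a_1,\dots,a_{i-1}):a_i$. Then $S-1=t\sum_i\Hilb(A/\mathfrak b_i)$. The ideal $y_1\cdot(\mathfrak b_i,y_2)$ shows that
\[W_i=(1-t)S+t(1-t)\Hilb(A/\mathfrak b_i)\in\cK.\]
Summing gives $-(1-t)=\sum_{i=1}^7W_i-8(1-t)S$. Now $Q$ is a sum of seven elements of $\cD$ and seven copies of $-(1-t)$. Hence
\[Q=\sum_{\alpha=0}^{55}V_\alpha-56(1-t)S\qquad\text{with }V_\alpha\in\cK.\]
Represent the $V_\alpha$ by ideals $\mathfrak a_\alpha$ of one ring $A[y_1,\dots,y_N]$.

Let $T=A[y_1,\dots,y_N,x_1,\dots,x_n]$. For $\alpha,\beta\ge0$ and $l=\alpha+\beta$, define ideals of $T$ by
\[I_{\alpha\beta}=\begin{cases}
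(x_1,\dots,x_l)&\text{if }l\le n,\ l\ne111,\\
(x_1,\dots,x_{110})+x_{111}\mathfrak a_\alpha T&\text{if }l=111,\ 0\le\alpha\le55,\\
(x_1,\dots,x_{112})&\text{if }l=111,\ 56\le\alpha\le111,\\
T&\text{if }l>n.
\end{cases}\]
These increase with $\alpha$ and with $\beta$. So $I=\bigoplus I_{\alpha\beta}u^\alpha v^\beta$ is a proper homogeneous ideal of $T[u,v]$.

In the first three cases, $(1-t)^{N+n}\Hilb(T/I_{\alpha\beta})$ equals
\[(1-t)^lS,\qquad(1-t)^{111}S+t(1-t)^{110}V_\alpha,\qquad(1-t)^{111}S-t(1-t)^{111}S,\]
respectively. Summing with weights $t^l$, we obtain
\[(1-t)^{N+n}\Hilb(T[u,v]/I)=S\sum_{l=0}^n(l+1)\tau^l+t^{112}(1-t)^{110}Q.\]
Multiplying by $(1-t)^d$ gives \eqref{eq:ring}. Its value at $1$ is $h_A(1)\neq0$, so it is the $h$-polynomial of $T[u,v]/I$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:perturb}]
The integer polynomial $E=h-h_A\sum_{l=0}^n(l+1)\tau^l$ has degree at most $D=3n$. Since $\|\tau\|=1/4$, we have $\|E\|\le2\exp(-\log^3n)$ for large $n$.

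An integer polynomial $f$ with $\deg f\le D$ and $\|f\|<1$ vanishes at $0$ and $1$. Both $f/t$ and $f/(1-t)$ then have norm at most $\|f'\|\le2D^2\|f\|$.

Let $d=\dim A\le7$ and $j=\lceil4\log_2D\rceil$. Dividing $222+d+6j=O(\log n)$ times in this way increases the norm by a factor of at most $\exp(O(\log^2n))$. Thus $E=t^{112}(1-t)^{110+d}\tau^{3j}P$ with $P\in\ZZ[t]$ and $\|P\|\le1/2$. Now apply Lemmas~\ref{lem:seven} and~\ref{lem:ring}.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:base}}
We shall verify \eqref{eq:mac} for $B/(1-t)^d$ with $d=4$ or $5$. We first treat the scaling limit.

For a finite sum $F=\sum c_\alpha z^\alpha$ with real exponents $\alpha\ge0$, put $F^{[d]}(y)=\sum c_\alpha(y-\alpha)_+^d$. Let
\[g=\Phi_6(z)^2=1-2z+3z^2-2z^3+z^4=\sum_ig_iz^i.\]
For $\kappa>0$ and $\gamma\ge0$, define
\[G(y)=\kappa d\int_0^1g^{[d-1]}(y-\gamma\theta)\,d\theta.\]
If $\kappa=a\gamma$, then $G=\bigl(a(1-z^\gamma)g\bigr)^{[d]}$.

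\begin{lem}\label{lem:limit}
In each of the following cases we have $\kappa>\gamma+4$, $G>0$ on $(0,\infty)$, and
\begin{equation}\label{eq:star}
d\,G(y)-yG'(y)>y^d\chi_d\bigl(G(y)/y^d\bigr)\qquad\text{for all }y\ge2.
\end{equation}
\begin{enumerate}
\item[(a)] $d=4$, $\gamma=0$, and $\kappa$ is sufficiently large.
\item[(b)] $d=4$, $\gamma=2$, and $\kappa=2a$ with $a\ge5$.
\item[(c)] $d=5$, $\kappa=a\gamma$ with $a\in\{2,3\}$, and $\gamma=4/(a-1)+\varepsilon$ with $\varepsilon>0$ sufficiently small.
\end{enumerate}
\end{lem}
\begin{proof}
The inequality $\kappa>\gamma+4$ is clear. For $f=g^{[2]}$ we compute:
\[\begin{array}{c|ccccc}
y&[0,1]&[1,2]&[2,3]&[3,4]&[4,\infty)\\\hline
f&y^2&2-(y-2)^2&2(y-2)^2+2&4y-8&(y-2)^2+4\\
3f-yf'&y^2&-y^2+8y-6&2(y-3)(y-5)&8(y-3)&(y-4)^2+8
\end{array}\]
So $f>0$ on $(0,\infty)$, and the same follows for $G$ by integration.

\medskip
(a) Here $G=4\kappa P$ with $P=g^{[3]}$. The function $E=4P-yP'$ has derivative $3(3f-yf')$, so the table shows that $E>0$ on $(0,\infty)$. Both $P$ and $E$ are $y^3+O(y^2)$ as $y\to\infty$. Hence there is $C_0$, independent of $\kappa$, such that for $y\ge2$,
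\[\frac{4G-yG'}{G}=\frac EP\ge\frac1{1+C_0/y}\qquad\text{and}\qquad\frac G{y^4}\ge\frac{\kappa}{C_0y}.\]
For $\kappa>8C_0^2/3$, the last bound in \eqref{eq:chi} gives \eqref{eq:star}.

\medskip
(b) Here $G=aP$ with $P=(1-2z+2z^2-2z^4+2z^5-z^6)^{[4]}$. For $y\ge2$, the function $E=4P-yP'$ equals
\[8(y-1)^3-16(y-2)^3+32(y-4)_+^3-40(y-5)_+^3+24(y-6)_+^3.\]
On $[2,48]$ we show that $5E>\frac{27}{64}y^4$, which suffices by \eqref{eq:chi}.

On $[2,4]$, $[4,5]$ and $[5,6]$, the function $E'/24$ equals $2-(y-3)^2$, $3y^2-26y+57$ and $4-2(y-6)^2$, respectively. So $E$ increases on $[2,6]$. The values of $5E(i)$ for $i=2,3,4,5$ are $40,240,440,560$, and each exceeds $\frac{27}{64}(i+1)^4$. This settles $[2,6]$.

For $y=6+v$ with $v\ge0$ we have $E=8v^3+96(v+2)$, and
\[\tfrac94\cdot5E-y^4=(66-v)v^3-216v^2+216v+864.\]
If $v\le12$, this is at least $54v(v-2)^2+864$. If $12\le v\le42$, it exceeds $24v^3-216v^2>0$. As $\frac49>\frac{27}{64}$, this settles $[6,48]$.

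Let $y\ge48$ and $s=y-3$. Then $P=8s^3+104s$ and $P-E=72s^2-208s+312\le72s^2$. With $w=aP/y^4\ge40s^3/y^4$ we get
\[\tfrac38wE\ge120s^2\cdot\frac sy\Bigl(\frac{y-6}y\Bigr)^3\ge120\cdot\tfrac{15}{16}\bigl(\tfrac78\bigr)^3s^2>72s^2.\]
Thus $E/P>1/(1+3w/8)$, and \eqref{eq:chi} applies again.

\medskip
(c) Since $\chi_5$ is subadditive, a sum of functions satisfies \eqref{eq:star} at $y$ if each summand satisfies it weakly and one strictly. Direct substitution shows that $(1-z^\alpha)^{[5]}$ satisfies it with equality.

We claim that $F^{[5]}$ satisfies \eqref{eq:star} whenever $F=\prod_{i=1}^c(1-z^{\alpha_i})$, where $2\le c\le5$ and the $\alpha_i$ are positive integers with $\alpha_1=\alpha_2=1$. Let $T_y=\{x\in\RR_{\ge0}^5:\sum x_i=y\}$, and normalize four-dimensional volume so that $T_y$ has volume $y^4$. Let $V(y)$ be the volume of
\[\Omega_y=\{x\in T_y:x_i\ge\alpha_i\text{ for some }i\le c\}.\]
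By inclusion-exclusion, $U(y)=y^5-F^{[5]}(y)$ equals $5\int_0^yV$. In terms of $U$, inequality \eqref{eq:star} reads $U'>5U^{4/5}$. That is, we need $U(y)<\rho^5$, where $\rho=V(y)^{1/4}$.

For $1<s\le y$ we have $\Omega_s+T_{y-s}\subset\Omega_y$. The Brunn--Minkowski inequality therefore gives $V(s)\le(\rho-y+s)_+^4$ on $[0,y]$. Equality cannot hold throughout, because on $[0,2]$ we have $V(s)=m(s-1)_+^4$ with $m\ge2$. Integration proves the claim.

Write $G_\gamma$ for $G$, and put $\gamma_0=4/(a-1)$ and $R_\gamma=G_\gamma-(1-z^{a\gamma})^{[5]}$. We have the identities
\begin{align*}
2(1-z^4)g&=(1-z^8)+(1-z)^4(1-z^4),\\
3(1-z^2)g&=(1-z^6)+(1-z)^2(1-z^4)+(1-z)^4(1-z^2).
\end{align*}
By the claim, $R_{\gamma_0}$ and $G_{\gamma_0}$ satisfy \eqref{eq:star}.

Now let $\gamma=\gamma_0+\varepsilon$ with $0<\varepsilon\le1$. For $y\ge10$, the function $R_\gamma(y)$ is a polynomial in $y$ and $\gamma$. Using $\sum g_i=1$ and $\sum ig_i=2$, we find that its coefficients of $y^5$ and $y^4$ vanish, and that its coefficient of $y^3$ is $10a\gamma((a-1)\gamma-4)$. Hence
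\[G_\gamma=(1-z^{a\gamma})^{[5]}+R_{\gamma_0}+\varepsilon S\qquad(y\ge10),\]
where $S$ is a cubic in $y$ with coefficients bounded independently of $\varepsilon$ and with leading coefficient $10a(a-1)\gamma$.

So there is $Y\ge10$, independent of $\varepsilon$, such that $5S-yS'>S>0$ for $y\ge Y$. Since $\chi_5(w)\le w$, the function $\varepsilon S$ satisfies \eqref{eq:star} for $y\ge Y$, and therefore so does $G_\gamma$. On $[2,Y]$ the inequality holds for small $\varepsilon$ by continuity from $G_{\gamma_0}$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:base}]
Take $d,\gamma,\kappa$ from Lemma~\ref{lem:limit}, using case (a) if $a\to\infty$, and case (b) or (c) otherwise. Then $q/b\to\gamma$ and $a\le\sqrt n=o(b)$. Hence $\deg B/n\to(\gamma+4)/\kappa<1$.

Write $B/(1-t)^d=\sum H(k)t^k$, so that $H(0)=1$ and $H(1)=d+2\le7$. We check that $H(k)\ge0$ and that \eqref{eq:mac} holds, in three ranges of $k$. Constants may depend on $\kappa$ and $\gamma$, but not on $n$.

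\medskip
\emph{Small degrees.} We have $\Phi_6(t^b)^2\equiv(1-t^b)^2\pmod{t^{2b}}$. So below degree $2b$, the function $H$ agrees with the Hilbert function of a complete intersection of degrees $a,q,b,b$ in $d+2$ variables. This covers $k\le2b-2$.

\medskip
\emph{Large degrees.} We construct $B_1,\dots,B_d\in\ZZ[t]$ with the following properties: $B_i$ has degree $O(n)$, the absolute values of its coefficients sum to $O(n^{i+1})$, and $B_i(1)\ge c_in^{i+1}$ for a constant $c_i>0$.

Start with $B_1=(B-\Psi_n)/(1-t)$. Its coefficients are $O(n)$, being partial sums of those of $B-\Psi_n$. Since $B$ is palindromic, $B_1(1)=n(n-1-\deg B)/2$.

Given $B_i$, choose a constant integer $C_i\ge0$ with $B_i'(1)\le C_inB_i(1)$. For large $n$ we can write $B_i(1)$ as a sum of integers $\nu$ lying between $(2C_i+2)n$ and $(4C_i+4)n$. Put $B_{i+1}=(B_i-\sum\Psi_\nu)/(1-t)$. The upper bounds follow as for $B_1$, and
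\[B_{i+1}(1)=\sum\binom\nu2-B_i'(1)\ge nB_i(1)/2.\]

It follows that $B/(1-t)^d-B_d$ is a sum of series $\Psi_\nu/(1-t)^e$ with $e\ge1$. These are Hilbert series of hypersurfaces. So for some constant $C'$, the function $H$ agrees in degrees $k\ge C'n$ with a sum of Hilbert functions. This covers $k\ge C'n$.

\medskip
\emph{Intermediate degrees.} Let $2b-1\le k\le C'n$ and $y=k/b$. We have $B=\sum_{r<a}\sum_{s<q}\sum_ig_it^{r+s+ib}$. Viewing the sum over $s$ as a Riemann sum, we get, uniformly in $k$,
\[H(k)=\frac{k^d}{d!}\Bigl(\frac{G(y)}{y^d}+o(1)\Bigr),\qquad H(k+1)-H(k)=\frac{k^{d-1}}{d!}\Bigl(\frac{G'(y)}{y^{d-1}}+o(1)\Bigr).\]
Here $y$ is bounded and $y\ge2-o(1)$. By continuity, $G(y)>0$ and \eqref{eq:star} hold with a uniform margin. Hence $H(k)>0$, and Lemma~\ref{lem:mac} yields \eqref{eq:mac} for large $n$.
\end{proof}

\subsection{Counting the perturbations}
It remains to find many products of cyclotomic polynomials near $B/\Phi_6^2$. We use the box principle, in the way that is customary for producing polynomials that are small on $[0,1]$; see, for example, \cite{BEK}.

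\begin{proof}[Proof of Theorem~\ref{thm:main} (2)]
Let $M$ be the product of the first $k$ primes greater than $3$, where $k$ is maximal with $M\le n/\log n$. By Chebyshev's bounds, the next prime $p$ is $O(\log n)$. Since $p^{k+1}>n/\log n$,
\[k\ge\frac{\log n}{\log\log n}-O\Bigl(\frac{\log n}{(\log\log n)^2}\Bigr).\]
So it suffices to find, for large composite $n$, at least $2^{2^{k-1}}$ members of $\cH(n)$ that are not of type CI and have at least $2^k-1$ distinct irreducible factors.

An infinite set of exceptional $n$ would contain a subset as in Proposition~\ref{prop:base}. We may therefore let $n$ run through such a subset. Choose a multiple $b$ of $M$ with $\gcd(b,6)=1$ and $|b-n/\kappa|\le6M$. Then $n/b\to\kappa$, and $M<b<n/4$ for large $n$. Thus $B=h_A$ with $\dim_\kk A_1\le7$. Also $\|B\|\le n$, since $0<\Phi_6\le1$ on $[0,1]$.

For each of the $2^{2^k-1}$ sets $T$ of divisors $m>1$ of $M$, put $P_T=\prod_{m\in T}\Phi_{6m}$. This polynomial is positive on $[0,1]$. By \eqref{eq:phi6} it has fewer than $n$ roots, each of which is a $6b$-th root of unity $\zeta\ne1$. Therefore $|t-\zeta|\ge\max(1-t,1/n)$ for $t\in[0,1]$.

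Cut $[0,1]$ at the points $1-2^{-i}$ for $1\le i\le\lceil\log_2n\rceil$. Each of the $O(\log n)$ pieces has a centre $c$ and a radius $\rho$ with $|c-\zeta|\ge2\rho$ for all these $\zeta$. On such a piece,
\[\log P_T(c+\rho x)=\sum_{l\ge0}\lambda_lx^l\quad(|x|\le1),\qquad|\lambda_0|\le n\log n,\quad|\lambda_l|\le n2^{-l}\ \ (l\ge1).\]
Let $\delta=\exp(-2\log^3n)$, and choose $L=O(\log^3n)$ with $n2^{-L}\le\delta/4$. Sort the sets $T$ into classes according to the integer parts of $2(L+1)\lambda_l/\delta$, for all $l\le L$ and all pieces. There are at most $\exp(O(\log^7n))$ classes. So for large $n$, some class $\mathcal T$ has at least $2^{2^{k-1}}$ members. For $T,T'\in\mathcal T$ we have $\|\log P_T-\log P_{T'}\|\le\delta$.

Fix $T_0\in\mathcal T$. For $T\in\mathcal T$, formula \eqref{eq:phi6} gives
\[h_T:=\frac{B}{\Phi_6^2}\cdot\frac{P_T}{P_{T_0}}=\Psi_a\Psi_q\prod_{m\mid b,\ m>1}\Phi_{6m}^{e_m},\qquad e_m\in\{1,2,3\},\quad e_b=2.\]
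The $h_T$ are distinct products of cyclotomic polynomials with $h_T(1)=n$ and $\deg h_T\le2n$. Each has at least $2^k-1$ distinct irreducible factors. Since $\Phi_6\ge3/4$ on $[0,1]$,
\[\|h_T-B/\Phi_6^2\|\le\tfrac{16}9n(e^\delta-1)\le\exp(-\log^3n).\]
Proposition~\ref{prop:perturb} shows that $h_T\in\cH(n)$.

Finally, suppose that $h_T=\prod_i\Psi_{n_i}$. Each $\Psi_{n_i}$ is squarefree and $\Phi_{6b}^2\mid h_T$, so two of the $n_i$ are multiples of $6b$. Then $n=\prod n_i\ge36b^2$, which is false for large $n$. Hence $h_T$ is not of type CI.
\end{proof}

\section{A criterion for \texorpdfstring{$h$}{h}-polynomials}\label{sec:criterion}
We close by characterizing $h$-polynomials without reference to the dimension. For $\omega\in\{0,1\}^{\mathbb N}$ and $0<t<1$, put
\[L_\omega(t)=\sum_{i:\,\omega_i=1}(1-t)\prod_{j<i}t^{\omega_j}(1-t)^{1-\omega_j}.\]
This is the probability that a sequence of independent bits, each equal to $1$ with probability $t$, lexicographically precedes $\omega$.

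For $V=1-\sum_{i\ge1}u_it^i\in\ZZ[[t]]$, a \emph{step} replaces $V$ by $V/(1-t)$ if $u_1>0$ (first kind), and by $(V-1+t)/t$ if $u_1=0$ (second kind). No step is possible if $u_1<0$. Call $V$ \emph{tame} if finitely many steps, possibly none, lead to a series with all $u_i\ge0$.

\begin{thm}\label{thm:criterion}
Let $h\in\ZZ[t]$ satisfy $h(0)=1$, $h(1)>0$ and $c=h'(0)\ge0$, as every $h$-polynomial does. Put $K=(1-t)^{c+1}h$. Then $h$ is an $h$-polynomial if and only if both of the following hold.
\begin{enumerate}
\item[(i)] $K(t)$ and $1-K(1-t)$ are tame.
\item[(ii)] $0<K<1$ on $(0,1)$, and for each $\omega$ with $L_\omega\ne K$, the derivative of $K-L_\omega$ is negative at every zero of $K-L_\omega$ in $(0,1)$.
\end{enumerate}
\end{thm}

The necessity of the non-strict form of (ii) is the biased edge isoperimetric inequality of Ellis, Keller and Lifshitz \cite{EKL}.

Identify $2^{[N]}$ with $\{0,1\}^N$, ordered lexicographically, so that initial segments are down-sets. We use the Kruskal--Katona theorem \cite[Chapter~II, \S2]{St} in the following form. If, for each $k$, the $k$-sets of a down-set are replaced by equally many earliest $k$-sets, then the result is again a down-set. We call it the \emph{compression}.

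Define $f_k^N(V)$ by $V=\sum_{k\ge0}f_k^N(V)\,t^k(1-t)^{N-k}$. Then $f_k^N(K_\Delta)$ counts the $k$-sets of $\Delta$. The dual $\{F:[N]\setminus F\notin\Delta\}$ has polynomial $1-K_\Delta(1-t)$. On $[N+1]$, the down-sets $\Delta$ and $2^{[N]}\cup\{F\cup\{N+1\}:F\in\Delta\}$ have polynomials
\begin{equation}\label{eq:undo}
(1-t)K_\Delta\qquad\text{and}\qquad1-t+tK_\Delta.
\end{equation}
These two operations undo the two kinds of step.

\begin{proof}[Proof of Theorem~\ref{thm:criterion}]
An algebra with $h$-polynomial $h$ has embedding codimension $c$. So by Section~\ref{sec:pre}, $h$ is an $h$-polynomial if and only if $K\in\cD$.

\medskip
\emph{Necessity of (i).} Let $K=K_\Delta$ with $\Delta$ on $[N_0]$. By duality it suffices to show that $K$ is tame. Suppose that $r$ steps of the first kind and $s$ of the second lead to $V=1-\sum u_it^i$. By induction,
\[K=K^+-t^s(1-t)^r\sum_iu_it^i,\qquad K^+=1-\sum_{i=1}^rt^{a_i}(1-t)^{i-1},\]
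where $a_i-1$ counts the steps of the second kind before the $i$-th step of the first kind.

For $N\ge\max(N_0,r)$, let $H$ and $H^+$ be the coefficient sequences of $K/(1-t)^N$ and $K^+/(1-t)^N$. Both are Hilbert functions. The second belongs to the quotient by the lexsegment ideal $(x_1^{a_1},x_1^{a_1-1}x_2^{a_2-a_1+1},\dots)$, whose generators have degrees $a_1,\dots,a_r$ (see \cite{MH}). So $H^+$ satisfies \eqref{eq:mac} with equality for every $k\ge1$ that is at least all the $a_i$ \cite[Corollary~4.2.9]{BH}.

Initially $u_1\ge0$, since $K\le1$ on $[0,1]$. A step of the first kind lowers a positive $u_1$ by one. After a step of the second kind, all $a_i\le s$ and $H(s)=H^+(s)$, so $u_1=H^+(s+1)-H(s+1)\ge0$. Thus a step is always possible.

If $r$ reaches $N_0$, take $N=r$. Then $H(s+1)\le H^+(s+1)$, and \eqref{eq:mac} gives $u_i=H^+(s+i)-H(s+i)\ge0$ for all $i$. Otherwise all steps from some point on are of the second kind, and at that point all $u_i$ vanish.

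\medskip
\emph{Necessity of (ii).} Since $K(0)=1$ and $K(1)=0$, we have $0<K<1$ on $(0,1)$. For large $N$, write $K=K_\Delta$ with $\Delta$ compressed on $[N]$. Let $\Lambda$ consist of the words preceding $\omega_1\cdots\omega_N$, so that $K_\Lambda$ is the sum of the terms of $L_\omega$ with $i\le N$. Put $c_k=f_k^N(K-K_\Lambda)$.

We claim that $c_l>0$ implies $c_k\ge0$ for $k<l$. Take an $l$-set $X\in\Delta\setminus\Lambda$ and a $k$-set $Y\in\Lambda$, and let $i$ be the first position where they differ. If $X$ contains all later positions, then $Y\subset X$. If not, adding later positions to $Y$ gives an $l$-set preceding $X$. In either case $Y\in\Delta$, which proves the claim.

So there is a half-integer $k_0\in[-\frac12,N+\frac12]$ with $(k-k_0)c_k\le0$ for all $k$. Put $w=\log(t/(1-t))$. Then $K-K_\Lambda=(1-t)^Ne^{k_0w}\,\Xi(w)$, where $\Xi(w)=\sum c_ke^{(k-k_0)w}$. As $L_\omega\neq K$, the $c_k$ are not all zero for large $N$. Hence $\operatorname{Re}\Xi'<0$ on the strip $|\operatorname{Im}w|<1/(N+1)$. It follows that $\Xi$ decreases on $\RR$ and has at most one zero in the strip, counted with multiplicity.

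Let $t_0\in(0,1)$ be a zero of $K-L_\omega$. On a complex neighbourhood of $t_0$, the polynomials $K_\Lambda$ converge to $L_\omega$ exponentially fast. If the zero were multiple, Rouch\'e's theorem would give two zeros of $K-K_\Lambda$ in the disc $|t-t_0|<N^{-2}$, which is impossible. If the derivative at $t_0$ were positive, then $K-K_\Lambda$ would pass from negative to positive values, which is also impossible.

\medskip
\emph{Sufficiency.} Suppose first that $K=L_\omega$ for some $\omega$, and let $\omega'$ be the shift of $\omega$. Then $L_\omega$ equals $(1-t)L_{\omega'}$ or $1-t+tL_{\omega'}$. Since $L_{\omega'}$ is bounded, it is an integer polynomial of smaller degree. Repeating this, we reach the constant $0$ or $1$, and \eqref{eq:undo} shows that $K\in\cD$.

Now suppose that $K\ne L_\omega$ for all $\omega$. We show that the following holds for large $N$: the numbers $f_k^N(K)$ lie in $[0,\binom Nk]$, and the families $\mathcal C_k$ of the earliest $f_k^N(K)$ sets of size $k$ form a down-set. The latter means that for each $k$, all $k$-subsets of members of $\mathcal C_{k+1}$ lie in $\mathcal C_k$.

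By (i), finitely many steps lead from $K$ to a rational function $V=1-U$, where $U=\sum u_it^i$ has $u_i\ge0$. Choose $0<\varepsilon<1/2$ with $U(\varepsilon)\le1$. For $k\le\varepsilon N$,
\[f_k^N(U)=\sum_iu_i\binom{N-i}{N-k}\le\binom NkU(k/N)\le\binom Nk.\]
This sum counts the $(N-k)$-sets in the disjoint union, over $i\le\varepsilon N$, of $u_i$ simplices with $N-i$ vertices. After compression, these sets lie in a ground set of size $N$. The dual of the down-set they generate has $f_k^N(V)$ sets of size $k$, for all $k\le\varepsilon N$.

Undoing the steps by \eqref{eq:undo} and shrinking $\varepsilon$, we get such a down-set for $K$. Its compression gives what we need for $k+1\le\varepsilon N$. The same argument for $1-K(1-t)$, followed by duality, deals with $k\ge(1-\varepsilon)N$.

There remain the $k$ with $2\eta N\le k<k+1\le(1-2\eta)N$, for a fixed $\eta>0$. Put $\beta_k(V)=f_k^N(V)/\binom Nk$, and consider $m=t^s(1-t)^r$ with $i=r+s\le N$. Then $\beta_k(m)$ is the probability that a random $k$-set has prescribed first $i$ bits. Each of the first $\lfloor\eta N\rfloor$ bits takes either value with conditional probability at least $\eta$. So $\beta_k(m)$ and $\beta_{k+1}(m)$ are $O(\theta^i)$, where $\theta=(1-\eta)^\eta$. For $i\le\eta N$,
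\[\frac{\beta_{k+1}(m)}{\beta_k(m)}=\frac{(k+1)(N-k-r)}{(k+1-s)(N-k)}=1+O(i/N).\]
Hence $N(\beta_{k+1}-\beta_k)(m)=O(i\theta^i)$ for all $i\le N$. Moreover, if $m$ is fixed and $k/N\to t_0$, then $\beta_k(m)\to m(t_0)$ and $N(\beta_{k+1}-\beta_k)(m)\to m'(t_0)$. In particular, $0<\beta_k(K)<1$ in this range for large $N$.

Suppose that for infinitely many $N$, the condition on $\mathcal C_{k+1}$ fails at some such $k$. Take an initial segment $\Lambda$ whose $k$-sets are exactly $\mathcal C_k$. Then $\beta_k(K_\Lambda)=\beta_k(K)$. Since $\Lambda$ is a down-set, $\beta_{k+1}(K_\Lambda)<\beta_{k+1}(K)$.

Pass to a subsequence on which $k/N\to t_0$ and the first word outside $\Lambda$ converges bitwise to some $\omega$. By the estimates above and dominated convergence, $L_\omega(t_0)=K(t_0)$ and $L_\omega'(t_0)\le K'(t_0)$. This contradicts (ii).
\end{proof}

\begin{ex}
For $h=1+2t+t^2+3t^5$, nine steps take $K$ to $1+t+\cdots$, and every series on the way has some $u_i<0$. So $h$ is not an $h$-polynomial. This recovers \cite[Example~2.6]{HU} without binomial expansions.
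\end{ex}

\end{document}
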